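\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
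\newcommand{\sG}{\mathcal G}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rto}{\dashrightarrow}

\title[Semistable foliations and Poisson structures]{Semistable foliations and
degeneracy loci of Poisson structures on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth variety with a normal projective compactification whose
boundary is small. We show that $K_Y$ is torsion if $Y$ carries a regular
semistable foliation with trivial determinant and without invariant
subvarieties. Nothing is assumed about the singularities of the variety or of
the foliation along the boundary.

As an application we prove the semistable case of Bondal's conjecture on the
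degeneracy loci of Poisson Fano manifolds, in every dimension and for every rank.
The unstable case is not settled here.

The proof enlarges the foliation step by step. An interpolation estimate along
the leaves shows that its transcendental part is flat. We then control the
monodromy and obtain a transverse symmetry on a finite \'etale cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction and main results}
Let $X$ be a complex Fano manifold with a Poisson structure $\pi$, and let
$D_{2k}\subset X$ be the set where $\pi$ has rank at most $2k$. Bondal
conjectured in \cite{Bon93} that
\[
\dim D_{2k}\geq 2k+1\qquad\text{whenever } 0\leq 2k<\dim X,
\]
see also \cite{Bea11}. This was proved for threefolds by Polishchuk
\cite{Pol97}, for fourfolds by Gualtieri and Pym \cite{GP13}, and for fivefolds
by Druel, Pereira, Pym and Touzet \cite{DPPT26}. Aza \cite{Aza26} showed that in
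any dimension at least half of the predicted bounds hold.

We approach the conjecture through the smallest invariant subvarieties outside
$D_{2k}$. A \emph{minimal stratum above $D_{2k}$} is a minimal non-empty closed
subvariety $Y$ of $X\setminus D_{2k}$ to which all local Hamiltonian and modular
vector fields are tangent. Such a $Y$ is smooth, and $\pi$ has constant rank on
it. Its symplectic leaves therefore form a regular foliation $\sF$, whose
determinant is trivialized by the Liouville volume form. We write $\ol Y$ for
the normalization of the closure of $Y$.

There are two difficulties. The leaves of $\sF$ need not be algebraic, and there
is no a priori control on the singularities along $\ol Y\setminus Y$. We
overcome both if $\sF$ is semistable.

\begin{thm}[Degeneracy Theorem]\label{thm:deg}
Let $(X,\pi)$ be a Poisson Fano manifold and let $0\leq 2k<\dim X$. Assume that
there is a minimal stratum $Y$ above $D_{2k}$ whose symplectic foliation is slope
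semistable for some polarization of $\ol Y$. Then $\dim D_{2k}\geq 2k+1$.
\end{thm}

Theorem~\ref{thm:deg} falls short of the full conjecture, because we cannot
exclude that all minimal strata are unstable. We show in
Corollary~\ref{cor:remaining} that this would force the Liouville form to have a
pole of order at least two. Poles of any order are allowed in
Theorem~\ref{thm:deg}.

The main work is the following statement about foliations, which does not
involve Poisson structures.

\begin{thm}[Torsion Theorem]\label{thm:torsion}
Let $\ol Y$ be a normal projective variety, and let $Y\subset\ol Y$ be a smooth
open set whose complement $Z$ has codimension at least three. Let
$\sG\subset T_Y$ be a non-zero involutive subbundle such that
\begin{enumerate}
\item $\det\sG\cong\sO_Y$ and $\rk\sG>\dim Z$,
\item $\sG$ is slope semistable for some polarization of $\ol Y$, and
\item $\sG$ is not tangent to any non-empty proper closed subvariety of $Y$.
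\end{enumerate}
Then $Y$ has a finite \'etale cover with trivial canonical bundle.
\end{thm}

\subsection{Outline of paper}
Section~\ref{sec:prelim} collects facts on varieties with small boundary. In
Section~\ref{sec:trans} we show that the transcendental part $Q$ of $\sG$ is
numerically flat on a general surface, and that a section of $Q$ allows us to
enlarge $\sG$. In Section~\ref{sec:pi1} we prove that linear quotients of
$\pi_1(Y)$ are virtually solvable. This produces a section of $Q$ on a finite
cover, and Theorem~\ref{thm:torsion} follows by induction.

Theorem~\ref{thm:deg} is deduced in Section~\ref{sec:poisson}. The last
Section~\ref{sec:remaining} describes the case that remains open.

\subsection{Acknowledgements}
The use of ample Poisson modules and of Bott's vanishing theorem goes back to
\cite{Pol97}, and modular vector fields on Poisson subvarieties are central in
\cite{GP13}. The papers \cite{Aza26} and \cite{DPPT26} are the closest earlier
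work on the conjecture.

Foliations with trivial canonical class and canonical singularities are studied
in \cite{LPT18}. The alternative between flatness and algebraicity of leaves
comes from \cite{Dru18} and \cite{HP19}. Proposition~\ref{prop:positive}
strengthens the pseudo-effectivity of the canonical class of a purely
transcendental foliation, which follows from \cite{CP19}. The idea of
differentiating a section until it no longer vanishes on a given curve is taken
from \cite{EKL95}.

\section{Varieties with small boundary}\label{sec:prelim}

\subsection{Admissible foliations}
We work over $\bC$. Degrees and slopes of sheaves on $Y$ are those of their
reflexive extensions to the polarized variety $\ol Y$. We use freely that
semistability is preserved by tensor operations, by finite pullback, and by
restriction to general complete intersection curves of large degree.

\begin{defn}
A subbundle $\sG\subset T_Y$ as in Theorem~\ref{thm:torsion} is called an
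\emph{admissible foliation}. A subvariety to which $\sG$ is tangent is called
\emph{invariant}.
\end{defn}

The Zariski closure of a leaf is invariant, so all leaves of an admissible
foliation are Zariski dense. If $Y'\to Y$ is a connected finite \'etale cover, we
compactify $Y'$ by normalizing $\ol Y$ in its function field, and we pull back
the polarization. The pullback of $\sG$ is then admissible. From now on, a
\emph{cover} is a connected finite \'etale cover, unless we say otherwise.

Theorem~\ref{thm:torsion} is trivial for curves, so we assume $\dim Y\geq2$.

\begin{notation}
We denote by $C$ and $S$ a general complete intersection curve and surface in
$\ol Y$, cut out by members of one sufficiently high multiple of the
polarization. Both are smooth and contained in $Y$.
\end{notation}

\subsection{Extension of sections}

\begin{fact}\label{fact:lef}
With this notation, the following holds.
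\begin{enumerate}
\item The map $\pi_1(S)\to\pi_1(Y)$ is an isomorphism, see \cite{GM88}.
\item A formal-rational function along $C$ or $S$ is a rational function on $Y$.
So is a meromorphic function on a connected neighbourhood of $C$.
\end{enumerate}
\end{fact}

The second item is the theorem of Hironaka and Matsumura \cite{HM68}. It applies
because $C$ and $S$ are connected preimages of linear subspaces under finite
surjective maps from $\ol Y$ to a projective space. Both items remain true for
the preimages of $C$ and $S$ in a cover.

A vector bundle on $S$ is \emph{numerically flat} if and only if it has a
filtration by subbundles with unitary flat quotients, see
\cite[Theorem 1.18]{DPS94}.

\begin{lem}\label{lem:extend}
Let $\sE$ be a reflexive sheaf on $Y$ which is locally free along $S$, with
$\sE|_S$ numerically flat. Then $H^0(Y,\sE)\to H^0(S,\sE|_S)$ is bijective.
\end{lem}

\begin{proof}
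The conormal bundle $N_S^*$ is a direct sum of anti-ample line bundles. Kodaira
vanishing with unitary flat coefficients gives
$H^i(S,\sE|_S\otimes\Sym^jN_S^*)=0$ for $i\leq1$ and $j\geq1$. A section over $S$
therefore extends uniquely to the formal neighbourhood of $S$. By
Fact~\ref{fact:lef} the extension is a rational section of $\sE$. Its polar
divisor misses $S$, and is thus empty.
\end{proof}

\section{The transcendental part of a foliation}\label{sec:trans}

\subsection{Jets along the leaves}
Let $B$ be a smooth projective variety of dimension $n$ with a very ample divisor
$A$. Let $\sQ\subset T_B$ be a possibly singular foliation of rank $k$, with
$0<k<n$, and let $K$ be a divisor with $\sO_B(K)=\det\sQ^*$. We denote by
$B^\circ$ the regular locus of $\sQ$. Throughout this subsection we fix a point
$y\in B^\circ$ such that \emph{no algebraic curve through $y$ is tangent to
$\sQ$}.

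\begin{prop}[Interpolation along a leaf]\label{prop:jets}
Let $\Lambda$ be the germ of the leaf through $y$. For every positive integer $t$
there are arbitrarily large $m$ such that
\[
H^0(B,mA)\to\sO_{\Lambda,y}/\fm_y^{tm}
\]
is surjective.
\end{prop}

\begin{proof}
Let $\At(A)$ be the Atiyah algebra of $\sO_B(A)$. Choose $c\geq1$ such that
$\At(A)$ and the preimage of $\sQ$ in $\At(A)$ are globally generated after
twisting by $cA$. A global section of $\At(A)(cA)$ is a first order operator
$H^0(B,mA)\to H^0(B,(m+c)A)$. We call it \emph{tangent} if its symbol lies in
$\sQ(cA)$. Put $c_0:=2t(1+c)+1$ and fix an integer $T>c_0^n$.

At a point $z\in B^\circ$ choose coordinates $x_1,\dots,x_k,u_1,\dots,u_{n-k}$
such that the $u_j$ are first integrals of $\sQ$. Let $v_z$ be the monomial
valuation with $v_z(x_i)=1$ and $v_z(u_j)=T$. It does not depend on the
coordinates. A tangent operator lowers $v_z$ by at most $1$, and any operator
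lowers it by at most $T$.

There are operators with symbols $\partial/\partial x_i$ and
$\partial/\partial u_j$ at $z$, the former being tangent. They act on initial
forms by the corresponding partial derivatives. Hence, for a section $s\neq0$,
some composition of $a$ tangent and $b$ other operators with $a+Tb=v_z(s)$ turns
$s$ into a section that does not vanish at $z$.

Let $\fa$ be the ideal $(u_1,\dots,u_{n-k})+\fm_y^T$, cosupported at $y$, and let
$E$ be the exceptional divisor of its blow-up. Note that $v_y(s)\geq Tj$ implies
$s\in\fa^j$. We claim that $A-\frac{2t}{T}E$ is nef.

Suppose not. Since $-E$ is relatively ample, there is a curve $\Gamma\subset B$
through $y$ whose strict transform $\Gamma'$ satisfies
$A\cdot\Gamma<\frac{2t}{T}E\cdot\Gamma'$. If $s\in H^0(B,mA)$ lies in $\fa^j$ and
does not vanish on $\Gamma$, then $jE\cdot\Gamma'\leq mA\cdot\Gamma$. Applying
this to the powers of $s$ we obtain
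\begin{equation}\label{eq:curve}
v_y(s)\leq 2tm\qquad\text{for all }s\in H^0(B,mA)\text{ with }s|_\Gamma\neq0.
\end{equation}

Now let $s\in H^0(B,mA)$ satisfy $v_z(s)<m$ for some $z\in\Gamma\cap B^\circ$.
Differentiating as above we get a section $s'$ of degree at most $(1+c)m$, with
$s'(z)\neq0$ and $v_y(s')\geq v_y(s)-m$. Then \eqref{eq:curve} gives
$v_y(s)\leq c_0m$. Consequently, every section in
\[
V_m:=\{s\in H^0(B,mA)\,|\,v_y(s)>c_0m\}
\]
satisfies $v_z(s)\geq m$ for all $z\in\Gamma\cap B^\circ$.

We estimate the codimension of $V_m$ in two ways. Counting monomials at $y$ gives
\[
\codim V_m\leq\frac{(c_0m)^n}{n!\,T^{n-k}}+o(m^n).
\]
On the other hand, $\Gamma$ is not tangent to $\sQ$. At a general point of
$\Gamma$ we can therefore choose the coordinates so that $\Gamma$ is the
$u_1$-axis. The expansion of a section in $V_m$ then contains no monomial
$x^\alpha u^\beta$ with $|\alpha|+\beta_1+T(\beta_2+\dots+\beta_{n-k})<m$. Since
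$mA$ generates $m$-jets, these conditions are independent. Thus
\[
\codim V_m\geq\frac{m^n}{n!\,T^{n-k-1}}+o(m^n).
\]
It follows that $T\leq c_0^n$. This contradiction proves the claim.

The divisor $A-\frac tTE$ is therefore ample. For large and divisible $m$, Serre
vanishing and \cite[Lemma 5.4.24]{Laz04} give
$H^1(B,\sO_B(mA)\otimes\fa^{tm/T})=0$. As $\fa^{tm/T}$ restricts to $\fm_y^{tm}$
on $\Lambda$, the proposition follows.
\end{proof}

\begin{prop}[Positivity of the cotangent sheaf]\label{prop:positive}
For every rational $\varepsilon>0$ there is a positive integer $N$ such that
\begin{enumerate}
\item some section of $N(K+\varepsilon A)$ does not vanish at $y$, and
\item the sections of $(\Sym^N\sQ^*)^{**}\otimes\sO_B(N(3K+\varepsilon A))$,
viewed as forms on the fibre $\sQ_y$, have no common zero except the origin.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to construct the sections over $B^\circ$. There, let $\sJ$ be the
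algebra of formal jets along the leaves and $\fm$ its augmentation ideal, so that
$\fm/\fm^2=\sQ^*$. The jets of $\sO_B(mA)$ form an invertible $\sJ$-module
$\sJ_m$. Choose $t$ large and $m$ as in Proposition~\ref{prop:jets}, and put
$j:=tm$.

The vector bundle $\sJ_m/\fm^j\sJ_m$ is generated at $y$ by global sections,
hence so is its determinant. This determinant is a positive multiple of
$mA+\frac{j-1}{k+1}K$. That proves (1), and also (2) if $k=1$.

Let $k\geq2$. Let $P\to B^\circ$ be the bundle of lines in $\sQ$, with
tautological line $\ell$, and put $\xi:=c_1(\ell^*)$. Locally on $P$, choose
generators $x_1,\dots,x_k$ of the pullback of $\fm$ such that the classes of
$x_2,\dots,x_k$ span the annihilator $\ell^\perp$. Give weight $2$ to $x_1$ and
weight $3$ to the others. Elements of $\fm^2$ have weight at least $4$, so the
ideal $\fa_j$ of elements of weight at least $j$ does not depend on the choice.

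Since $\fm^j\subset\fa_j$, the bundle $\sJ_m/\fa_j\sJ_m$ is generated by global
sections along the whole fibre $P_y$. It has a filtration with quotients
\[
(\ell^*)^{\otimes a}\otimes\Sym^b(\ell^\perp)\otimes\sO(mA),\qquad 2a+3b<j.
\]
Among the monomials of weight less than $j$, the mean exponent of $x_1$ is
asymptotic to $\frac{j}{2(k+1)}$, and that of each other variable to
$\frac{j}{3(k+1)}$. As $c_1(\ell^\perp)=K-\xi$, the determinant is a positive
multiple of $\xi+c_tK+\varepsilon_tA$, with $c_t\to2$ and $\varepsilon_t\to0$ for
$t\to\infty$. Multiplying powers of its sections by sections from (1) and by
sections of multiples of $A$, we obtain (2).
\end{proof}

\subsection{Flatness}
For the rest of this section, $\sG\neq T_Y$ is an admissible foliation.

\begin{notation}\label{not:B}
There is a dominant rational map $f:Y\rto B$ with connected fibres and a purely
transcendental foliation $\sQ$ on $B$ such that $\sG=f^{-1}\sQ$, see
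\cite[Section 2]{LPT18}. \emph{Purely transcendental} means that no algebraic
curve through a very general point is tangent to $\sQ$. Since $\sG\neq T_Y$ has
dense leaves, $0<\rk\sQ<\dim B$. Thus Proposition~\ref{prop:positive} applies at
very general points, and we keep the letters $A$, $K$ and $k$.

By flattening we may assume that $B$ is smooth and projective, and that $f$ maps
no divisor of $Y$ to a set of codimension at least two. Let $\mu:\wt Y\to\ol Y$
be a resolution on which $f$ is a morphism. A divisor on $\wt Y$ is
\emph{vertical} if none of its components dominates $B$. A prime divisor that
dominates $B$ is \emph{horizontal}. The word \emph{exceptional} refers to $\mu$.

There is an open set $Y^\circ\subset Y$, with complement of codimension at least
two, over which $\mu$ is an isomorphism and which $f$ maps into $B^\circ$. Let
$Q$ be the reflexive extension of $f^*\sQ$ from $Y^\circ$ to $Y$.
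\end{notation}

Since $K$ is pseudo-effective, $\deg Q\leq0$. The map $df:\sG\to Q$ is
generically surjective, and $\sG$ is semistable of degree zero. Hence $df$ is
surjective in codimension one, and $Q$ is semistable of degree zero. In
particular, $Q$ is the reflexive hull of the quotient of $\sG$ by its maximal
algebraically integrable subfoliation. Its formation therefore commutes with
covers.

\begin{prop}\label{prop:flat}
If $S$ is very general, then $Q|_S$ is numerically flat.
\end{prop}

\begin{proof}
A reflexive sheaf is locally free outside codimension three, so $\sE:=Q^*|_S$ is
a vector bundle. Choose $s\in S\cap Y^\circ$ with $f(s)$ very general, and pull
back the sections of Proposition~\ref{prop:positive}. They extend over the finite
set $S\setminus Y^\circ$.

Item (1) shows that $\det\sE$ is pseudo-effective. It has degree zero, so it is
numerically trivial. Item (2) then shows that the non-nef locus of
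$\sO_{\bP(\sE)}(1)$ misses the fibre over $s$. Thus $\sE$ is pseudo-effective in
the strong sense of \cite{HIM22}. Such a bundle is numerically flat if its first
Chern class vanishes, by \cite[Theorem 1.2]{HIM22}.
\end{proof}

\subsection{Descent to the base}

\begin{lem}\label{lem:exc}
Let $M$ be a $\bQ$-divisor on $\wt Y$ with $\deg\mu_*M=0$. Assume that for every
rational $\varepsilon>0$ there is an effective divisor
$M_\varepsilon\sim_\bQ M+\varepsilon f^*A$ without horizontal exceptional
components. Then $M$ is numerically equivalent to a vertical exceptional
$\bQ$-divisor.
\end{lem}

\begin{proof}
Let $H$ be the polarization of $\ol Y$, let $\wt H$ be ample on $\wt Y$, and put
$d:=\dim Y$. Choose $a$ such that $\mu_*\sO(-\wt H)\otimes\sO(aH)$ is globally
generated. If $D$ is a non-exceptional prime divisor, then $a\mu^*H-\wt H$ has a
section that does not vanish on $D$. Hence
\[
\wt H^{d-1}\cdot D\leq(a\mu^*H)^{d-1}\cdot D.
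\]
As $\deg\mu_*M_\varepsilon\to0$, the class of the non-exceptional part of
$M_\varepsilon$ tends to zero. So $[M]$ lies in the subspace of $N^1(\wt Y)$
spanned by the vertical exceptional divisors. This subspace is defined over
$\bQ$.
\end{proof}

In particular $f^*K\equiv E_K$ for a vertical exceptional $\bQ$-divisor $E_K$.

\begin{lem}[Descent]\label{lem:descent}
Let $\chi$ be a line bundle of degree zero on $Y$, and let $\lambda$ be a
non-zero section of $Q\otimes\chi$.
\begin{enumerate}
\item If $\chi=\sO_Y$, then $\lambda$ is the pullback of a rational section of
$\sQ$.
\item If $H^0(B,\Omega^1_B)=0$, then $\chi$ is torsion.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a divisor $D$ on $B$ and sections $\xi_1,\dots,\xi_k$ of $\sQ(D)$ that
form a basis at the generic point. Write $\lambda=e\sum g_i\xi_i$, where $e$ is a
rational section of $\chi$ and $g_i\in\bC(Y)$. After blowing up $\wt Y$, the map
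$g=(g_1:\dots:g_k)$ is a morphism. The divisor $M_1:=-\min_i\ddiv(g_i)$
represents $g^*\sO(1)$.

By semistability, $\lambda$ has no zeros in codimension one. So $M_1$ and
$\ddiv(e)$ agree along horizontal non-exceptional divisors. Define a divisor $M$
on $\wt Y$ by taking the coefficients of
\[
\begin{cases}
\ddiv(e)+3f^*K & \text{along non-exceptional divisors,}\\
M_1+f^*(D+3K) & \text{along exceptional divisors.}
\end{cases}
\]
Then $M-M_1$ is vertical and $\deg\mu_*M=0$.

Evaluate a section from Proposition~\ref{prop:positive}(2) on $\sum g_i\xi_i$.
The result is a rational function $\sum_{|\alpha|=N}p_\alpha g^\alpha$, where
$p_\alpha\in H^0(B,N(D+3K+\varepsilon A))$. This expression bounds its poles
along the exceptional divisors, and the regularity of $\lambda$ bounds them along
the other divisors. It is thus a section of $N(M+\varepsilon f^*A)$. The forms in
Proposition~\ref{prop:positive}(2) have no common zero over the generic point of
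$B$, so a general such section vanishes on no horizontal exceptional divisor.
Lemma~\ref{lem:exc} gives $M\equiv E$, with $E$ vertical and exceptional.

It follows that $M_1$ is numerically trivial on a general fibre $F$ of $f$, so
$g$ is constant on $F$. Rescaling $e$ changes $M$ and $M_1$ by the same principal
divisor. We may therefore assume that $g_i\in\bC(B)$. Then $M_1$ and $M$ are
vertical.

In case (1), $e$ is a rational function. The divisor $M-3f^*K-\ddiv(e)$ on
$\wt Y$ is exceptional and numerically equivalent to $E-3E_K$. By the negativity
lemma the two are equal. Hence $\ddiv(e)$ is vertical, and $e\in\bC(B)$.

In case (2), no non-zero holomorphic $1$-form on $\wt Y$ vanishes on $F$. So the
map $\Pic^0(\wt Y)\to\Pic^0(F)$ has finite kernel. The divisors $M-E$ and
$f^*K-E_K$ are vertical and numerically trivial, hence $\bQ$-linearly trivial.
Restricting to $Y^\circ$, we see that $\chi\otimes(\det Q^*)^{\otimes3}$ and
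$\det Q^*$ are torsion.
\end{proof}

\subsection{Enlarging the foliation}

\begin{prop}\label{prop:enlarge}
If $H^0(Y,Q)\neq0$, then there is an admissible foliation $\sG_1\supset\sG$ with
$\sG_1/\sG\cong\sO_Y$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:descent} there is a non-zero rational vector field $v$ on $B$,
tangent to $\sQ$, whose pullback is regular on $Y^\circ$. As $f$ maps no divisor
of $Y^\circ$ into codimension two, $f(Y^\circ)$ misses the polar divisor of $v$.
Take $C\subset Y^\circ$. For small $t$, the flow $\varphi_t$ of $v$ is defined
near the compact set $f(C)$.

If $h\in\bC(B)$, then $h\circ\varphi_t\circ f$ is meromorphic near $C$, hence
rational by Fact~\ref{fact:lef}. It is constant on the fibres of $f$, so it lies
in $\bC(B)$. Thus $\varphi_t$ is a birational automorphism of $B$ that preserves
$\sQ$, with inverse $\varphi_{-t}$.

There are uncountably many distinct maps $\varphi_t$, whereas $B$ and $\sQ$ are
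defined over a countable algebraically closed field. Spreading out a $\varphi_t$
that is not defined over this field, we obtain a non-constant algebraic family
$(\psi_\tau)$ of birational automorphisms that preserve $\sQ$. We may assume that
it is parametrized by a smooth curve.

For very general $y$, the points $\psi_\tau(y)$ describe an algebraic curve
through a very general point. This curve is not tangent to $\sQ$. Hence, for
general $\tau$, the rational vector field
$w:=(\partial_\tau\psi_\tau)\circ\psi_\tau^{-1}$ satisfies $[w,\sQ]\subset\sQ$
and is not tangent to $\sQ$.

It defines a non-zero rational section of $T_Y/\sG$ which is flat for the Bott
connection. In a foliation chart its coefficients depend only on the first
integrals. Its polar set is therefore invariant, hence empty, and the same
follows for its zero set. So it spans a trivial line subbundle of $T_Y/\sG$. Let
$\sG_1$ be the preimage of this line bundle in $T_Y$.

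Flatness implies that $\sG_1$ is involutive. As an extension of $\sO_Y$ by $\sG$,
it is semistable with trivial determinant. A subvariety that is invariant for
$\sG_1$ is invariant for $\sG$. So $\sG_1$ is admissible.
\end{proof}

\section{The fundamental group}\label{sec:pi1}

In this section $\sG$ is an arbitrary admissible foliation on $Y$.

\subsection{The Albanese map}

\begin{lem}\label{lem:alb}
The quasi-Albanese variety $\Alb$ of $Y$ is an abelian variety. The Albanese map
$a:Y\to\Alb$ is dominant, its general fibre $F$ is connected, and the sequence
$\pi_1(F)\to\pi_1(Y)\to\pi_1(\Alb)$ is exact.
\end{lem}

\begin{proof}
The mixed Hodge structure $H^1(Y)\cong H^1(S)$ is pure, so $\Alb$ is an abelian
variety.

The image of $\sG$ in the trivial bundle $a^*T_{\Alb}$ has non-negative degree.
It therefore agrees in codimension one with $\mathfrak v\otimes\sO_Y$, for a
linear subspace $\mathfrak v$ of the Lie algebra of $\Alb$. The closure of $a(Y)$
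is invariant under $\exp\mathfrak v$, and a Zariski dense leaf is mapped into a
single orbit of $\exp\mathfrak v$. So this closure is a translate of an abelian
subvariety, and $a$ is dominant.

Pull back a basis of the invariant $1$-forms that annihilate $\mathfrak v$. These
forms are closed and vanish on $\sG$. The set where they are linearly dependent
is thus invariant, hence empty. We conclude that $a$ is smooth outside
codimension two, and in particular along $C$.

Let $V\to\Alb$ be the normalization of $\Alb$ in the algebraic closure of
$\bC(\Alb)$ in $\bC(Y)$. It is \'etale along the image of $C$. A resolution of
$V$ therefore has an effective canonical divisor that misses the image of $C$, so
all its pluricanonical maps contract this image. Two general points of $Y$ lie on
such a curve, hence $\kappa(V)=0$. By \cite{KV80} the map $V\to\Alb$ is \'etale,
and by universality it is an isomorphism. So $F$ is connected.

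Let $D\subset\Alb$ be a prime divisor. If $a(Y)$ missed $D$, the morphism defined
by $|2D|$ would contract all curves $a(C)$ and would be constant. Hence
$a^{-1}(D)$ is a non-empty divisor, and $a$ is smooth at its general points. So
the fibres of $a$ contain a smooth point of $a$ outside a set of codimension two
in $\Alb$. Exactness now follows from \cite[Lemma 1.5]{Nor83}.
\end{proof}

\subsection{Linear representations}
We recall the spectral cover of a $p$-adic representation, which is constructed
from a pluriharmonic map to a building. See \cite{Eys04} for the projective case,
and \cite{BDDM22} and \cite{CDY22} for the quasi-projective case.

\begin{fact}\label{fact:spectral}
Let $Y$ be a smooth quasi-projective variety, and let $\rho$ be a Zariski dense
representation of $\pi_1(Y)$ in a semisimple group over a $p$-adic field. There
is a finite, possibly ramified, Galois cover $q:Y'\to Y$ with $Y'$ normal, and
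there are sections $\theta_1,\dots,\theta_m$ of $q^*\Omega^1_Y$ with the
following properties.
\begin{enumerate}
\item The $\theta_i$ are closed $1$-forms with logarithmic poles at infinity.
\item The map $q$ is \'etale outside the zero sets of those sections
$\theta_i-\theta_j$ of $q^*\Omega^1_Y$ that do not vanish identically.
\item If all $\theta_i$ restrict to zero on a smooth connected closed subvariety
$F\subset Y'$, then $\rho(\pi_1(F))$ is bounded.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:padic}
Let $\mathbf G$ be an absolutely simple adjoint group over a $p$-adic field
$\mathbb K$. Every Zariski dense representation
$\rho:\pi_1(Y)\to\mathbf G(\mathbb K)$ is bounded.
\end{lem}

\begin{proof}
We first show that $q$ is \'etale. By purity it suffices to show that a non-zero
difference $\alpha=\theta_i-\theta_j$ cannot vanish along a prime divisor
$D'\subset Y'$.

Assume that $\alpha|_{q^*\sG}\neq0$. On the normalization of $q^{-1}(C)$ it gives
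a non-zero section of a semistable bundle of degree zero. Such a section has no
zeros, whereas $q^{-1}(C)$ meets $D'$.

Assume that $\alpha|_{q^*\sG}=0$. The divisor $q(D')$ is not invariant. At a
general point of it there are coordinates $z_1,z_2,\dots$ such that
$q(D')=\{z_1=0\}$ and $\partial/\partial z_1$ lies in $\sG$. Since $\alpha$ is
closed, its coefficients with respect to the $dz_l$ do not depend on $z_1$. They
tend to zero with $z_1$, so $\alpha=0$. This is again a contradiction.

We may thus replace $Y$ by $Y'$. The forms $\theta_i$ vanish on a general fibre
$F$ of the Albanese map, so $\Gamma_0:=\rho(\pi_1(F))$ is bounded. By
Lemma~\ref{lem:alb}, $\Gamma_0$ is normal in $\Gamma:=\rho(\pi_1(Y))$ and
contains the commutator subgroup. Hence $\Gamma_0$ is Zariski dense. Let
$\mathfrak g$ be the Lie algebra of $\mathbf G$. By Burnside's theorem,
$\Gamma_0$ spans an order in $\End(\mathfrak g)$. This order is normalized by
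$\Gamma$, so $\Gamma$ is bounded.
\end{proof}

\begin{lem}\label{lem:vhs}
A polarized complex variation of Hodge structure on $Y$ with discrete monodromy
has finite monodromy.
\end{lem}

\begin{proof}
Let $(E,\theta)$ be the associated system of Hodge bundles, with the Hodge
metric. The Higgs bundle $(\End E,\ad\theta)$ restricts to a polystable Higgs
bundle of degree zero on $C$, see \cite{Sim92}.

Let $I$ be the saturation of the image of $\theta:\sG|_C\to\End E|_C$. It has
non-negative degree, and it is annihilated by $\ad\theta$ because
$\theta\wedge\theta=0$. So $I$ is an orthogonal direct summand of the Higgs
bundle. It is then annihilated by $\ad\theta^*$ as well. In other words,
\[
[\theta(\xi)^*,\theta(v)]=0\qquad\text{for }\xi\in T_{C,y}\text{ and }v\in\sG_y.
\]
Varying $C$, we get this identity for all $y\in Y$ and all $\xi\in T_{Y,y}$.
Taking $\xi=v$ shows that the nilpotent endomorphism $\theta(v)$ is normal, hence
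zero.

The period map is thus constant on the leaves of $\sG$. As the monodromy is
discrete, its fibres are closed analytic subsets of $Y$. All their components
have dimension at least $\rk\sG>\dim Z$. By the theorems of Remmert--Stein and
Chow they are algebraic. Since the leaves are Zariski dense, the period map is
constant. The monodromy group is then discrete and contained in a compact group.
\end{proof}

\begin{prop}\label{prop:solvable}
Every complex linear representation of $\pi_1(Y)$ has virtually solvable image.
\end{prop}

\begin{proof}
Suppose not. After passing to a cover there is a Zariski dense representation
$\rho:\pi_1(Y)\to\mathbf G(\bC)$, with $\mathbf G$ simple and adjoint.

For every such representation, all traces in the adjoint representation are
algebraic integers. Otherwise we could embed a finitely generated field of
definition into a $p$-adic field so that some trace has absolute value greater
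than one, against Lemma~\ref{lem:padic}. Zariski density is an open condition, so
the traces are locally constant. Hence every Zariski dense representation in
$\mathbf G(\bC)$ is locally rigid. Its adjoint representation then underlies a
polarized complex variation of Hodge structure, see \cite{Sim92} and
\cite[Chapter 10]{Moc06}.

By \cite{Bas80}, the adjoint representation of $\rho$ is conjugate to one with
entries in the ring of integers of a number field. The preceding paragraph
applies to all its Galois conjugates. Their direct sum is a polarized complex
variation of Hodge structure with discrete and infinite monodromy. This
contradicts Lemma~\ref{lem:vhs}.
\end{proof}

\begin{cor}\label{cor:H1}
If $\chi$ is a unitary flat line bundle of infinite order on $S$, then
$H^1(S,\chi)=0$.
\end{cor}

\begin{proof}
Otherwise the corresponding character has non-zero first cohomology. By
\cite{Bea92}, \cite{Sim93} and \cite{Cam01}, such a character is torsion unless
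$S$ fibres over a hyperbolic orbifold curve. In the latter case
$\pi_1(S)=\pi_1(Y)$ surjects onto a cocompact Fuchsian group, against
Proposition~\ref{prop:solvable}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}
We argue by induction on the codimension of $\sG$. If $\sG=T_Y$, then $K_Y$ is
trivial. Otherwise, by Proposition~\ref{prop:enlarge} it suffices to find a cover
on which $Q$ has a non-zero section.

By Proposition~\ref{prop:flat}, $Q|_S$ is an iterated extension of unitary flat
bundles. Their monodromy groups are virtually solvable by
Proposition~\ref{prop:solvable}. Being unitary, they are virtually abelian. After
passing to a cover we may therefore assume that $Q|_S$ has a filtration whose
quotients are unitary flat line bundles $\chi_1,\dots,\chi_k$, with
$\chi_1\subset Q|_S$. After a further cover, which kills the torsion parts of the
characters, the $\chi_i$ are pulled back from $\Pic^0(\Alb)$. In particular they
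extend to line bundles of degree zero on $Y$. We use Notation~\ref{not:B} for
this cover.

We claim that $Q|_S$ contains one of the $\chi_i$ which is torsion.

Assume first that $H^0(B,\Omega^1_B)=0$. By Lemma~\ref{lem:extend}, the inclusion
of $\chi_1$ extends to a section of $Q\otimes\chi_1^{-1}$ on $Y$. So $\chi_1$ is
torsion by Lemma~\ref{lem:descent}.

Assume next that $H^0(B,\Omega^1_B)\neq0$. The general leaf of $\sQ$ is Zariski
dense, so it does not lie in a fibre of the Albanese map of $B$. Some $1$-form
therefore gives a non-zero section of $Q^*$. It remains non-zero on $S$ by
Lemma~\ref{lem:extend}, so one of the $\chi_i$ is trivial. By
Corollary~\ref{cor:H1}, there are no non-split extensions between a torsion and a
non-torsion $\chi_i$. We can thus reorder the filtration so that it starts with a
torsion line bundle. This proves the claim.

Pass to a cover that trivializes this line bundle. Lemma~\ref{lem:extend} then
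gives a non-zero section of $Q$, which finishes the proof. \qed

\section{Poisson structures on Fano manifolds}\label{sec:poisson}

\subsection{Minimal strata}
Let $(X,\pi)$ be a Poisson Fano manifold, and put $L:=\sO_X(-K_X)$. A local
trivialization $s_i$ of $L$ determines a \emph{modular vector field} $v_i$. It
preserves $\pi$, and with a suitable choice of sign we have
\begin{equation}\label{eq:modular}\tag{$*$}
v_i-v_j=\pi^\#(d\log g_{ij}),\qquad g_{ij}:=s_i/s_j.
\end{equation}
See \cite{Pol97} and \cite{GP13}.

\begin{lem}\label{lem:strata}
A minimal stratum $Y$ above $D_{2k}$ is smooth and irreducible, and $\pi$ has
constant rank $2s\geq2k+2$ on $Y$. Let $\sF\subset T_Y$ be the image of $\pi^\#$,
and let $\sG$ be spanned by $\sF$ and the $v_i$. Then $\sG$ is an involutive
subbundle without non-empty proper invariant subvarieties. Either $\sG=\sF$, or
the $v_i$ define an isomorphism $\sG/\sF\cong\sO_Y$.
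\end{lem}

\begin{proof}
The local flows of Hamiltonian and modular vector fields are Poisson
automorphisms that preserve $Y$. They preserve the components and the singular
locus of $Y$, as well as the loci where the ranks of $\sF$ and $\sG$ drop. By
minimality, $Y$ is smooth and irreducible, both ranks are constant, and there are
no invariant subvarieties. The $v_i$ preserve $\sF$, so $\sG$ is involutive. By
\eqref{eq:modular} they agree modulo $\sF$.
\end{proof}

\begin{notation}\label{not:small}
Assume that $\dim D_{2k}\leq2k$, and fix a minimal stratum $Y$ above $D_{2k}$.
Put $Z:=\ol Y\setminus Y$ and $c:=\dim Y-2s$. Then $\dim Z\leq2s-2$, so $Z$ has
codimension at least $c+2$. A general complete intersection $\Sigma\subset\ol Y$
of dimension $c+1$ is thus smooth and contained in $Y$. We write
$\omega\in H^1(Y,\Omega^1_Y)$ for the class of the cocycle $d\log g_{ij}$. Its
restriction to $\Sigma$ is a non-zero multiple of an ample class.
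\end{notation}

The following is Bott's vanishing argument, as used in \cite{Pol97}.

\begin{lem}\label{lem:bott}
In the situation of Notation~\ref{not:small} we have $\sG\neq\sF$.
\end{lem}

\begin{proof}
If $\sG=\sF$, we can locally write $v_i=\pi^\#(\beta_i)$ on $Y$. By
\eqref{eq:modular}, the cocycle $d\log g_{ij}-\beta_i+\beta_j$ has values in the
kernel of $\pi^\#$, which has rank $c$. This cocycle represents $\omega$, so
$\omega^{c+1}=0$. That is impossible on $\Sigma$.
\end{proof}

\begin{lem}\label{lem:HL}
In the situation of Notation~\ref{not:small}, no cover of $Y$ has trivial
canonical bundle.
\end{lem}

\begin{proof}
Suppose that such a cover exists, and pull all data back to it. Both $\det\sF$
and $\det\sG$ are trivial. So the conormal bundle of $\sG$ has trivial
determinant, generated by a holomorphic $(c-1)$-form $\nu$. Wedge product with
$\nu$ gives injective maps $\bigwedge^j\sG^*\to\Omega_Y^{c-1+j}$.

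Let $\eta\in H^0(Y,\sG^*)$ be the form with kernel $\sF$ and $\eta(v_i)=1$. Then
$\Theta:=\nu\wedge\eta$ is a nowhere vanishing holomorphic $c$-form.

Let $\tau_i$ be the local section of $\bigwedge^2\sG^*$ that restricts to the
symplectic form on $\sF$ and has $v_i$ in its kernel. The difference
$\tau_i-\tau_j$ vanishes on $\sF$. Contracting with $v_i$ and using
\eqref{eq:modular}, we find
\[
\tau_i-\tau_j=\pm\,\eta\wedge d\log g_{ij},
\]
with a sign that does not depend on $i$ and $j$. Hence
$\Theta\wedge d\log g_{ij}$ is the coboundary of $\pm\,\nu\wedge\tau_i$. So
$\Theta\wedge\omega=0$ in $H^1(Y,\Omega_Y^{c+1})$.

Since $\Sigma$ is general, $\Theta|_\Sigma\neq0$. As $\dim\Sigma=c+1$, the hard
Lefschetz theorem says that $\omega\wedge:H^{c,0}(\Sigma)\to H^{c+1,1}(\Sigma)$
is injective. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deg}}
Suppose that $\dim D_{2k}\leq2k$, and let $Y$ be a minimal stratum with
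semistable $\sF$. By Lemmas~\ref{lem:strata} and \ref{lem:bott}, $\sG$ is an
extension of $\sO_Y$ by $\sF$. So $\sG$ is semistable with trivial determinant,
and $c\geq1$. It follows that $\codim Z\geq3$ and $\rk\sG=2s+1>\dim Z$.

Thus $\sG$ is admissible. By Theorem~\ref{thm:torsion}, some cover of $Y$ has
trivial canonical bundle. This contradicts Lemma~\ref{lem:HL}. \qed

\begin{rem}
The Fano condition was only used to provide an ample line bundle with local
Poisson vector fields that satisfy \eqref{eq:modular}.
\end{rem}

\section{A corollary of Theorem \ref{thm:deg}}\label{sec:remaining}

We finally describe what a counterexample to Bondal's conjecture would have to
look like. On any smooth projective model of a minimal stratum, the Liouville
form is a rational section of the canonical bundle of the induced foliation.

\begin{cor}\label{cor:remaining}
Let $(X,\pi)$ be a Poisson Fano manifold with $\dim D_{2k}\leq2k<\dim X$. Then
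every minimal stratum $Y$ above $D_{2k}$ has the following properties.
\begin{enumerate}
\item The symplectic leaves have codimension at least two in $Y$, and $\sF$ is
unstable for every polarization of $\ol Y$.
\item There is a non-zero subfoliation of $\sF$ whose general leaves are
algebraic and unirational.
\item On some smooth projective model of $Y$, the Liouville form has a pole of
order at least two.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:bott} gives $c\geq1$. If $c=1$, then $\sG=T_Y$ and $K_Y$ is
trivial, against Lemma~\ref{lem:HL}. The rest of (1) is Theorem~\ref{thm:deg}.

Let $e$ be the Euler field of the $\bC^*$-bundle associated with $L$. By
\eqref{eq:modular}, the bivectors $\pi+v_i\wedge e$ glue, for a suitable sign of
$e$, to an invariant Poisson structure $\sigma$ on this bundle, see \cite{Pol97}.
Let $\sA\subset\At(L|_Y)$ be the preimage of $\sG$. Then $\sigma$ is a
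non-degenerate section of $\bigwedge^2\sA$.

Let $\sA_+\subset\sA_{\geq0}$ be the parts of the Harder--Narasimhan filtration
of $\sA$ with positive and with non-negative slopes. Since $\sF$ is unstable,
$d:=\rk\sA_+$ is positive. Comparing slopes, we see that $\sA_{\geq0}$ is the
orthogonal of $\sA_+$, that it contains $e$, and that it is closed under
brackets.

Outside codimension two, $\sA_{\geq0}/\sO_Ye$ is thus a regular subfoliation of
corank $d$ in $\sG$. Choose local first integrals $b_1,\dots,b_d$ of it whose
differentials are independent on $\sG$. Their Hamiltonian fields $u_1,\dots,u_d$
with respect to $\sigma$ form a frame of $\sA_+$. They commute with $e$, and they
commute with each other because $u_i(b_j)=0$.

Two such frames differ by a matrix whose entries are annihilated by the $u_i$.
So for $s\in H^0(Y,L^{\otimes m})$, the derivatives $u_{i_1}\cdots u_{i_j}s$
define a global section of $L^{\otimes m}\otimes(\Sym^j\sA_+)^*$. This section
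vanishes for large $j$, because all slopes of $\sA_+$ are positive. Hence $s$ is
a polynomial in the flow parameters $w_1,\dots,w_d$ of the $u_i$.

The field $e$ does not lie in $\sA_+$. Otherwise $e=\sum a_iu_i$ with
$u_j(a_i)=0$, so $e$ would act nilpotently on $s$, whereas it acts by $\pm m$.
Hence $\sA_+$ projects to a subfoliation $\sF_+\subset\sF$ of rank $d$. The flow
through a general point extends to a generically finite rational map
$\varphi:\bP^d\rto\ol Y$ onto the closure of a leaf of $\sF_+$. This proves (2).

Choose a resolution $\wt Y\to\ol Y$ whose exceptional divisor has simple normal
crossings, with a morphism $h:\wt Y\to W$ whose general fibre $\Phi$ is the
closure of a leaf of $\sF_+$. Near $\Phi$, the foliation $\sF$ is the pullback of
a regular foliation on an open subset of $W$. Dividing the Liouville form by a
local generator of the canonical bundle of the latter, we get a rational $d$-form
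$\Omega_\Phi$ on $\Phi$.

The flows of the $u_i$ preserve $h$ and the Liouville form. So
$\varphi^*\Omega_\Phi$ is a non-zero constant multiple of
$dw_1\wedge\dots\wedge dw_d$, and has a pole of order $d+1$ along the hyperplane
at infinity.

The poles of the Liouville form on $\wt Y$ are exceptional, because
$\codim Z\geq2$. If they were all simple, then $\Omega_\Phi$ would be a
logarithmic form, and $\varphi^*\Omega_\Phi$ would have only simple poles. This
proves (3).
\end{proof}

\begin{rem}
We do not know whether minimal strata with these properties exist. Excluding them
would prove Bondal's conjecture in full.
\end{rem}

\end{document}
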